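\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\eps}{\varepsilon}

\title[Delta invariants of bundles and cones]{Delta invariants of projective bundles and cones by differentiation along the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the formulas of Zhang and Zhou for the delta invariants of projective bundles and projective cones of Fano type. Every divisorial valuation is estimated directly, by differentiating sections in the fiber direction.
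\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The delta invariant of a log Fano pair \cite{FO18,BJ20} detects K-semistability. It is an infimum over all prime divisors over the pair, so one divisor suffices for an upper bound, while a lower bound has to control all of them. Zhang and Zhou \cite{ZZ22} determined this invariant for certain $\bP^1$-bundles and for projective cones over a $\bQ$-Fano variety, extending an example of Sz\'ekelyhidi \cite{Sze11}.

Their lower bound rests on the theorem that the delta invariant can be computed with torus invariant valuations \cite[Section 7]{BJ20}, \cite[Section 4]{Gol20}. That theorem is proved by degenerating filtrations and comparing log canonical thresholds. They then describe the invariant valuations and their log discrepancies using \cite{BHJ17,JM12}, and argue according to the position of the center. They also give two other arguments in special cases: the Calabi ansatz for smooth bundles, and a K-semistability theorem for cones \cite{LL19,LZ19}. The standard later tool for such lower bounds is the method of Abban and Zhuang \cite{AZ22}, which depends on inversion of adjunction. Miao and Wang \cite{MW23} developed a weighted equivariant form of it, and studied the weighted K-stability of these bundles and cones.

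The purpose of this note is to show that none of these tools is needed. They can all be replaced by the fact that a product of logarithmic differentials has at worst simple poles.

\subsection{Main results}

The ground field is $\bC$. Throughout, $V$ is a $\bQ$-Fano variety of dimension $n\geq1$, and $L$ is an ample line bundle with $-K_V\sim_\bQ rL$ for a rational number $r>0$. Let
$$
p\colon\tY=\bP_V(L^{-1}\oplus\mO_V)\to V,\qquad Y=\Proj\bigoplus_{k,j\geq0}H^0(V,kL)s^j
$$
be the associated projective bundle and projective cone. The zero section and the section at infinity of $\tY$ are $V_0$ and $V_\infty$. The divisor $(s=0)$ on $Y$ is also written $V_\infty$. For rational numbers $a,b$ with $1-r\leq a<1$ and $0\leq b<1$, set
\begin{equation}\label{eq:mu}
A=r-1+a,\qquad B=r+1-b,\qquad
\mu=\frac{\int_A^Bt^{n+1}\,dt}{\int_A^Bt^n\,dt}=\frac{n+1}{n+2}\cdot\frac{B^{n+2}-A^{n+2}}{B^{n+1}-A^{n+1}}.
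\end{equation}
Thus $0\leq A<\mu<B$. We prove the three main theorems of \cite{ZZ22}, under their original hypotheses.

\begin{theorem}\label{thm:smooth}
Suppose that $V$ is smooth and $r>1$. Take $a=b=0$ in \eqref{eq:mu}, and put $\beta_0=(\mu-(r-1))^{-1}$. Then
$$
\delta(\tY)=\min\bigg\{\frac{\delta(V)r\beta_0}{1+\beta_0(r-1)},\ \beta_0\bigg\}.
$$
\end{theorem}

This is a special case of the next statement, which allows singularities and a boundary.

\begin{theorem}\label{thm:bundle}
For rational numbers $a,b\in[0,1)$ with $a>1-r$,
\begin{equation}\label{eq:main}
\delta(\tY,aV_0+bV_\infty)=\min\bigg\{\frac{r\delta(V)}{\mu},\ \frac{1-a}{\mu-A},\ \frac{1-b}{B-\mu}\bigg\}.
\end{equation}
\end{theorem}

The cone corresponds to the endpoint $a=1-r$, which our proof treats at the same time.

\begin{theorem}\label{thm:cone}
For every rational number $c\in[0,1)$,
$$
\delta(Y,cV_\infty)=\min\bigg\{\frac{(n+2)r}{(n+1)(r+1-c)}\delta(V),\ \frac{(n+2)r}{(n+1)(r+1-c)},\ \frac{(n+2)(1-c)}{r+1-c}\bigg\}.
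$$
\end{theorem}

Here is the idea. Sections on $\tY$ are polynomials in a fiber coordinate $y$. The log discrepancy of a divisorial valuation $v$ is the sum of contributions from $V$, $V_0$ and $V_\infty$, and of a remainder $\eps\geq0$. The operator $y\,\partial/\partial y$ lowers $v$ by at most this same $\eps$. Hence replacing a polynomial of degree $d$ by its leading term lowers $v$ by at most $d\eps$, and averaging over a basis gives the lower bound. The only outside inputs are the definition and formal properties of the $S$-invariant, asymptotic Riemann--Roch, and Zariski's characterization of divisorial valuations.

Several ingredients come from earlier work. The decomposition of the space of sections, the monomial bases and the resulting Riemann sums are those of \cite{ZZ22}. Initial terms are used in \cite{BJ20,Gol20}, and our choice of basis is an instance of the familiar choice of a basis compatible with two filtrations, as in \cite{AZ22}. For invariant valuations, the discrepancy formula \eqref{eq:A} holds with $\eps=0$ and is known; see \cite[Section 4]{BHJ17} and \cite{ZZ22}. The bound on poles of logarithmic forms is classical. It also underlies the comparison between the weight function of Musta\c{t}\u{a}--Nicaise \cite{MN15} and Temkin's K\"ahler seminorm \cite{Tem16}. The contribution of this note is to use that bound, through Lemma \ref{lem:key}, to estimate the $S$-invariant of a valuation that need not be invariant.

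Section \ref{sec:prelim} fixes notation. Section \ref{sec:bundle} contains the argument and proves Theorems \ref{thm:smooth} and \ref{thm:bundle}. Theorem \ref{thm:cone} follows in Section \ref{sec:cone}, and Section \ref{sec:ex} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective bundles}

Regard $L$ as a Cartier divisor and sections of divisors as rational functions. Write $K=\bC(V)$. Since $V_\infty-V_0\sim p^*L$, there is a rational function $y$ with
\begin{equation}\label{eq:y}
\dv(y)=V_\infty-V_0-p^*L.
\end{equation}
If $L=\dv(h)$ on an open set $U\subset V$, then the function $u=hy$ identifies $p^{-1}(U)$ with $U\times\bP^1$, where $V_\infty=(u=0)$ and $V_0=(u=\infty)$. In particular $\bC(\tY)=K(y)$.

Let $\omega$ be a nonzero rational $n$-form on $V$. Then $\omega\wedge dy/y=\omega\wedge du/u$. Computing in these charts over the smooth locus of $V$, we get
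\begin{equation}\label{eq:K}
\dv(\omega\wedge dy/y)=p^*\dv(\omega)-V_0-V_\infty.
\end{equation}

From now on $1-r\leq a<1$ and $0\leq b<1$; note that $a$ may be negative. Put
$$
\Delta=aV_0+bV_\infty,\qquad H=Bp^*L+(B-A)V_0.
$$
By \eqref{eq:y} and \eqref{eq:K},
\begin{equation}\label{eq:H}
-(K_{\tY}+\Delta)\sim_\bQ H\sim_\bQ Ap^*L+(B-A)V_\infty .
\end{equation}
The divisor $H$ is big, and it is ample when $A>0$.

Let $m>0$ be an integer such that $mA$ and $mB$ are integers. Over $U$, the sections of $mH$ are $h^{-mB}$ times the polynomials in $\mO(U)[u]$ of degree at most $m(B-A)$. Therefore
\begin{equation}\label{eq:R}
H^0(\tY,mH)=\bigoplus_{k=mA}^{mB}H^0(V,kL)\,y^{mB-k}\ \subset K[y].
\end{equation}
For $0\neq f\in H^0(V,kL)$, the section $fy^{mB-k}$ has divisor
\begin{equation}\label{eq:div}
\dv(fy^{mB-k})+mH=p^*\big(\dv(f)+kL\big)+(k-mA)V_0+(mB-k)V_\infty.
\end{equation}

\subsection{Delta invariant}

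Let $X$ be a normal projective variety. A \emph{divisorial valuation} on $X$ will mean a positive integer multiple $v$ of $\ord_E$, where $E$ is a prime divisor over $X$. For a Cartier divisor $D$, set
$$
\sigma_v(D)=\max\sum_i v\big(\dv(s_i)+D\big),
$$
where $(s_i)$ runs over the bases of $H^0(X,D)$. The maximum exists, since $v$ takes finitely many values on the nonzero elements of a finite dimensional space. For a big $\bQ$-Cartier divisor $D$, the limit
$$
S_D(v)=\lim_{m\to\infty}\frac{\sigma_v(mD)}{m\,h^0(X,mD)}
$$
exists, where $m$ runs over the integers for which $mD$ is Cartier \cite[Section 3]{BJ20}. It is positive, depends only on the $\bQ$-linear equivalence class of $D$, and is homogeneous of degree one in both $D$ and $v$.

Let $\Gamma$ be a $\bQ$-divisor with $-(K_X+\Gamma)$ $\bQ$-Cartier and big. The log discrepancy is $A_{X,\Gamma}(\ord_E)=1+\ord_E(K_{X'}-\pi^*(K_X+\Gamma))$, where $\pi\colon X'\to X$ is a model containing $E$. It is extended to multiples of $\ord_E$ by homogeneity. As in \cite{BJ20,ZZ22},
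$$
\delta(X,\Gamma)=\inf_E\frac{A_{X,\Gamma}(\ord_E)}{S_{-(K_X+\Gamma)}(\ord_E)}.
$$
We use this definition also when $\Gamma$ is not effective. For the trivial valuation we set the log discrepancy, $\sigma$ and $S$ equal to zero. Since $-K_V\sim_\bQ rL$,
\begin{equation}\label{eq:base}
r\delta(V)=\inf_F\frac{A_V(\ord_F)}{S_L(\ord_F)},
\end{equation}
where $F$ runs over the prime divisors over $V$.

Finally, recall that the restriction $w$ to $K$ of a divisorial valuation $v$ on $\tY$ is trivial or divisorial (cf.\ \cite[Lemma 4.1]{BHJ17}). Indeed, the residue field of $v$ has transcendence degree $n$ over $\bC$, and at most $1$ over the residue field of $w$. So a nontrivial $w$ is a discrete valuation whose residue field has transcendence degree $n-1$. Such a valuation is divisorial by Zariski's theorem \cite[Lemma 2.45]{KM98}.

\section{Delta invariants of projective bundles}\label{sec:bundle}

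In the next two lemmas, $E$ is an arbitrary prime divisor over $\tY$, $v=\ord_E$ and $w=v|_K$.

\begin{lemma}\label{lem:key}
There is an integer $\eps\geq0$ such that
\begin{equation}\label{eq:A}
A_{\tY,\Delta}(v)=A_V(w)+(1-a)v(V_0)+(1-b)v(V_\infty)+\eps,
\end{equation}
and such that every nonzero $g\in K[y]$, with leading term $fy^d$, satisfies
\begin{equation}\label{eq:lead}
v(g)\leq v(fy^d)+d\eps.
\end{equation}
\end{lemma}

\begin{proof}
We first choose $z_1,\dots,z_n\in K$ so that the form
$$
\omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
$$
is nonzero and the canonical divisor $K_V=\dv(\omega)$ satisfies $A_V(w)=-w(K_V)$. If $w$ is trivial, any transcendence basis will do. If $w$ is a multiple of $\ord_F$, take local coordinates at a general point of $F$, with $F=(z_1=0)$. Then $\omega$ has a simple pole along $F$, so $A_V(\ord_F)=1+(-1)-\ord_F(K_V)$, as required.

Put $\eta=\omega\wedge dy/y$ and $\eps=1+\ord_E(\eta)$, the order being computed on a model containing $E$. By \eqref{eq:K} and the definition of log discrepancy,
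$$
A_{\tY,\Delta}(v)=\eps-v\big(p^*K_V-V_0-V_\infty+\Delta\big),
$$
which is \eqref{eq:A}.

Any wedge product of forms $dg_i/g_i$ has at worst a simple pole along $E$. To see this, let $t$ be a uniformizer at $E$. Each factor is an integer multiple of $dt/t$ plus a form regular at the generic point of $E$, and $dt\wedge dt=0$. Applied to $\eta$, this gives $\eps\geq0$.

Now let $g\in K[y]$ have positive degree, and write $g'=\partial g/\partial y$. Since $\omega\wedge df=0$ for all $f\in K$,
$$
\omega\wedge\frac{dg}{g}=\frac{yg'}{g}\,\eta .
$$
The left side has at worst a simple pole along $E$. Hence $v(yg'/g)+\eps-1\geq-1$, that is,
$$
v(g)\leq v(g')+v(y)+\eps.
$$
If $g$ has leading term $fy^d$, apply this to $g,g',\dots,g^{(d-1)}$. Since $g^{(d)}=d!\,f$, we obtain \eqref{eq:lead}.
\end{proof}

Averaging \eqref{eq:lead} over a basis bounds the $S$-invariant.

\begin{lemma}\label{lem:S}
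With $\eps$ as in Lemma \ref{lem:key},
$$
0\leq S_H(v)-\Big(\mu S_L(w)+(\mu-A)v(V_0)+(B-\mu)v(V_\infty)\Big)\leq(B-\mu)\eps.
$$
\end{lemma}

\begin{proof}
Fix $m$ as in \eqref{eq:R} and write $h_k=h^0(V,kL)$. All sums over $k$ range over $mA\leq k\leq mB$. Call a basis of $H^0(\tY,mH)$ \emph{monomial} if it is a union of bases of the summands in \eqref{eq:R}. By \eqref{eq:div}, the maximum of $\sum_iv(\dv(s_i)+mH)$ over monomial bases is
$$
M_m=\sum_k\Big(\sigma_w(kL)+(k-mA)h_k\,v(V_0)+(mB-k)h_k\,v(V_\infty)\Big).
$$
In particular $M_m\leq\sigma_v(mH)$.

Among all bases attaining $\sigma_v(mH)$, choose $(s_i)$ with $\sum_i\deg_y s_i$ minimal. We claim that the leading terms of the $s_i$ are linearly independent over $\bC$. Otherwise there are $s_i$, $i\in I$, all of the same degree, and nonzero constants $c_i$, such that the leading terms cancel in $s=\sum_{i\in I}c_is_i$. Choose $j\in I$ with $v(s_j)$ minimal and replace $s_j$ by $s$. The result is a basis, with $v(s)\geq v(s_j)$ and $\deg_y s<\deg_y s_j$. This contradicts our choice.

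By \eqref{eq:R} the leading terms are again sections of $mH$, so they form a monomial basis. Exactly $h_k$ of them have degree $mB-k$. Summing \eqref{eq:lead} over the $s_i$ now gives
\begin{equation}\label{eq:finite}
0\leq\sigma_v(mH)-M_m\leq\eps\sum_k(mB-k)h_k.
\end{equation}

As $k\to\infty$, we have $h_k=(L^n)k^n/n!+o(k^n)$ and $\sigma_w(kL)=S_L(w)kh_k+o(k^{n+1})$. Riemann sums therefore give, as $m\to\infty$,
$$
\frac{\sum_k kh_k}{m\sum_k h_k}\longrightarrow\frac{\int_A^Bt^{n+1}\,dt}{\int_A^Bt^n\,dt}=\mu,
\qquad
\frac{\sum_k\sigma_w(kL)}{m\sum_k h_k}\longrightarrow\mu S_L(w).
$$
Divide \eqref{eq:finite} by $m\sum_kh_k=m\,h^0(\tY,mH)$ and let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:main}
Formula \eqref{eq:main} holds for all rational $a,b$ with $1-r\leq a<1$ and $0\leq b<1$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the right side of \eqref{eq:main}, and let $v=\ord_E$ be arbitrary. By \eqref{eq:base}, $\lambda\mu S_L(w)\leq A_V(w)$. So the upper bound in Lemma \ref{lem:S} gives
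$$
\lambda S_H(v)\leq A_V(w)+(1-a)v(V_0)+(1-b)\big(v(V_\infty)+\eps\big)\leq A_{\tY,\Delta}(v),
$$
where the last step uses \eqref{eq:A} and $b\eps\geq0$. Hence $\delta(\tY,\Delta)\geq\lambda$.

For the reverse inequality we use the lower bound in Lemma \ref{lem:S}. The divisors $V_0$ and $V_\infty$ have log discrepancies $1-a$ and $1-b$, and
$$
S_H(\ord_{V_0})\geq\mu-A,\qquad S_H(\ord_{V_\infty})\geq B-\mu.
$$
Next let $F$ be a prime divisor on a smooth model $V'\to V$, and let $F_{\tY}$ be its preimage in the $\bP^1$-bundle $\tY\times_VV'$. Its valuation restricts to $\ord_F$ on $K$. By local triviality of $p$ and by the lemma, respectively,
$$
A_{\tY,\Delta}(\ord_{F_{\tY}})=A_V(\ord_F),\qquad S_H(\ord_{F_{\tY}})\geq\mu S_L(\ord_F).
$$
Taking the infimum over these divisors and using \eqref{eq:base}, we get $\delta(\tY,\Delta)\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:smooth} and \ref{thm:bundle}]
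Theorem \ref{thm:bundle} is contained in Proposition \ref{prop:main}. For Theorem \ref{thm:smooth}, take $a=b=0$. The weight $t^n$ is increasing, so $\mu-A>B-\mu$ and the third term in \eqref{eq:main} can be dropped. The second term is $\beta_0$. Substituting $\mu=r-1+\beta_0^{-1}$ in the first term gives the stated formula.
\end{proof}

\begin{remark}
The proof also recovers the divisors that compute the invariant in \cite{ZZ22}. If the second or third term of \eqref{eq:main} is the minimum, then $V_0$ or $V_\infty$, respectively, computes $\delta(\tY,\Delta)$. If the first term is the minimum and $F$ computes $\delta(V)$, then $F_{\tY}$ computes $\delta(\tY,\Delta)$.
\end{remark}

\section{Delta invariants of projective cones}\label{sec:cone}

Let $\phi\colon\tY\to Y$ be the natural contraction. It maps $V_0$ to the vertex and is an isomorphism elsewhere. The divisor $V_\infty\subset Y$ is ample and Cartier, and it pulls back to $V_\infty\subset\tY$.

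\begin{proof}[Proof of Theorem \ref{thm:cone}]
Take $a=1-r$ and $b=c$, so that
$$
A=0,\qquad B=r+1-c,\qquad \mu=\frac{n+1}{n+2}B.
$$
By \eqref{eq:H}, $K_{\tY}+\Delta=-B\phi^*V_\infty+q\dv(g)$ for some rational number $q$ and rational function $g$. Push this identity forward to $Y$ and pull it back again. This shows that $K_Y+cV_\infty\sim_\bQ-BV_\infty$ and
$$
K_{\tY}+\Delta=\phi^*(K_Y+cV_\infty).
$$
So $(Y,cV_\infty)$ and $(\tY,\Delta)$ have the same log discrepancies. As $Y$ is normal, they also have the same spaces of anticanonical sections, and hence the same $S$-invariants. Proposition \ref{prop:main} now gives
$$
\delta(Y,cV_\infty)=\delta(\tY,\Delta)=\min\bigg\{\frac{r\delta(V)}{\mu},\ \frac{r}{\mu},\ \frac{1-c}{B-\mu}\bigg\}.
$$
Inserting the values of $B$ and $\mu$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $V=\bP^1$, $L=\mO(1)$ and $a=b=0$, so that $\tY$ is the blowup of $\bP^2$ at a point. Here $r=2$, $A=1$, $B=3$ and $\mu=13/6$. The three terms of \eqref{eq:main} are $12/13$, $6/7$ and $6/5$. Thus $\delta(\tY)=6/7$, in agreement with \cite{Sze11}.
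\end{example}

\begin{example}
The upper bound in Lemma \ref{lem:S} can be attained with $\eps>0$. Let $V=\bP^n$, $L=\mO(1)$, $a=-n$ and $b=0$. Then $Y=\bP^{n+1}$, $B=n+2$ and $\mu=n+1$. Let $v$ be the order of vanishing at a general point of $Y$, so that $w$ is the order of vanishing at a point of $\bP^n$. We have
$$
A_{\tY,\Delta}(v)=S_H(v)=n+1,\qquad A_V(w)=n,\qquad S_L(w)=\frac{n}{n+1},\qquad v(V_0)=v(V_\infty)=0.
$$
Hence $\eps=1$ and $S_H(v)=\mu S_L(w)+(B-\mu)\eps$.
\end{example}

\end{document}
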